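\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\tl}{\vartriangleleft}
\newcommand{\tle}{\trianglelefteq}

\begin{document}

\title[On cuts in ultraproducts of linear orders]{On cuts in ultraproducts of linear orders: the optimal bound and an Easton theorem}
\author{Claude}
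\date{Autonomous unpublished manuscript}

\begin{abstract}
For an ultrafilter $D$ on $\kappa$, let $\CC(D)$ be the class of cofinalities of cuts in $D$-ultrapowers of sufficiently saturated dense linear orders. Golshani and Shelah showed, from a class of supercompact cardinals, that these can all lie below $2^{2^\kappa}$, for every $\kappa$ and $D$. From the same hypothesis we get the optimal bound $2^\kappa$, together with GCH or with any Easton function. We then show that the part of $\CC(D)$ above $2^\kappa$ can be prescribed, and we determine which classes can serve for all countably incomplete ultrafilters at once under GCH.
\end{abstract}
\maketitle

\section{Introduction}

Given an ultrafilter $D$ on an infinite cardinal $\kappa$, write $\CC(D)$ for the class of pairs $(\lambda_1,\lambda_2)$ of infinite regular cardinals such that $J^\kappa/D$ has a cut of cofinality $(\lambda_1,\lambda_2)$ for some (equivalently, any) $(\lambda_1+\lambda_2)^+$-saturated dense linear order $J$. The pairs with $\lambda_1+\lambda_2>\chi$ form the class $\CC_{>\chi}(D)$. Cuts below $2^\kappa$ were studied by Malliaris and Shelah \cite{MS1,MS2}, and cuts above $2^\kappa$ by Golshani and Shelah \cite{GS1,GS2}.

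The main consistency result of \cite{GS1}, Theorem 5.21, starts with a proper class of supercompact cardinals. It gives a model in which $\lambda_1+\lambda_2<2^{2^\kappa}$ whenever $D$ is an ultrafilter on $\kappa$ and $(\lambda_1,\lambda_2)\in\CC(D)$. In that model $2^{\aleph_0}=\aleph_1$ while $2^{\aleph_1}$ is a former supercompact cardinal, so a long interval is left undecided. We remove this interval, and then show that one can choose which cuts occur above $2^\kappa$.

From the same hypothesis we build a model $W$ of ZFC${}+{}$GCH. For a class $X$ of uncountable regular cardinals put
\[
X^*=X\cup\{\mu^+:\mu\text{ is singular and }\sup(X\cap\mu)=\mu\}.
\]
Our results are the following.
\begin{itemize}
\item In ZFC, every uniform ultrafilter $D$ on $\kappa$, regular or singular, has a pair $(\lambda_1,\lambda_2)\in\CC(D)$ with $\kappa<\lambda_1+\lambda_2\le 2^\kappa$ (Theorem \ref{zfc}).
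\item In $W$, for every $\kappa$ and every uniform ultrafilter $D$ on $\kappa$, the largest value of $\lambda_1+\lambda_2$ on $\CC(D)$ is exactly $\kappa^+$. Any Easton function can be realized over $W$ with $\CC_{>2^\kappa}(D)=\emptyset$ for all $\kappa$ and $D$ (Theorem \ref{global}).
\item If $X=X^*$, then any Easton function can be realized over $W$ so that
\[
\CC_{>2^\kappa}(D)=\{(\lambda,\lambda):2^\kappa<\lambda\in X\}
\]
for all $\kappa$ and all countably incomplete $D$ on $\kappa$ (Theorem \ref{main}). Under GCH the condition $X=X^*$ is also necessary (Corollary \ref{iff}).
\item For $P$-points on $\omega$ no condition on $X$ is needed. If $W$ has no Mahlo cardinal, as can be arranged, then any $X$ is realized in this way by all $P$-points, with GCH. The class $\CC_{>\aleph_1}(D)$ is then computed for every other ultrafilter on $\omega$ as well (Theorem \ref{main}$(c)$).
\end{itemize}

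Several ingredients come from earlier work. Filling a cut by means of an embedding that is discontinuous at its cofinality is the idea of \cite[Theorems 2.10 and 5.10]{GS1}. The model $W$ is obtained by a standard iteration of L\'evy collapses. Lambie-Hanson \cite{LH} used such an iteration to make every narrow system have a cofinal branch; note that a system of width $2^\kappa$ and height $(2^\kappa)^+$ is not narrow. A local relative of our upper bound is L\"ucke's theorem \cite{Lu} on ascent paths after collapsing a weakly compact cardinal. The forcing of Section 5 is a simple variant of the posets for adding and threading indexed squares and subadditive colourings \cite{CFM1,LH,LHR}. The result on $P$-points is analogous to the non-compactness of square \cite{CFM2}.

Ultrafilters denoted by $D$ are non-principal. We use the following theorem throughout. It is stated in \cite{GS2} for uniform $D$, and the general case follows by restricting $D$ to a member of least size.

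\begin{theorem}[{\cite[Theorem 1.2$(b)$]{GS2}}]\label{sym}
If $D$ is an ultrafilter on $\kappa$ and $(\lambda_1,\lambda_2)\in\CC_{>2^\kappa}(D)$, then $\lambda_1=\lambda_2$.
\end{theorem}

Saturation is not preserved by forcing, so we work with the following notion.

\begin{definition}
Let $D$ be an ultrafilter on $\kappa$ and let $\lambda$ be regular.

$(a)$ A \emph{$(D,\lambda)$-pre-gap} in a linear order $J$ is a sequence $\langle f_\alpha,g_\alpha:\alpha<\lambda\rangle$ from $J^\kappa$ such that $f_\alpha<_Df_\beta<_Dg_\beta<_Dg_\alpha$ for $\alpha<\beta$.

$(b)$ For a sequence $\bar B=\langle B_i:i<\kappa\rangle$ of initial segments of $J$, let
\[
b_\alpha(\bar B)=\{i<\kappa:f_\alpha(i)\in B_i\text{ and }g_\alpha(i)\notin B_i\}.
\]
If $E\supseteq D$ is a proper filter, then $\bar B$ is an \emph{$E$-separator} if $b_\alpha(\bar B)\in E$ for all $\alpha<\lambda$. Here $E$ and $\bar B$ may belong to a larger model. It is enough to check the condition for unboundedly many $\alpha$.

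$(c)$ A \emph{separator} is a $D$-separator. A \emph{$(D,\lambda)$-gap} is a pre-gap with no separator.
\end{definition}

In forcing, $q\le p$ means that $q$ is stronger. The poset $\Add(\alpha,I)$ consists of the partial functions from $\alpha\times I$ to $2$ of size less than $\alpha$. An Easton function is a weakly increasing class function $F$ from the infinite regular cardinals to the cardinals, with $\cf F(\alpha)>\alpha$.

By \emph{Easton's lemma} we mean the following fact (see \cite{Ea} and \cite[Chapter 15]{Je}). Suppose $\PP$ is $\chi^+$-c.c.\ and $\QQ$ is $\chi^+$-closed. Then, after forcing with $\PP$, any $\chi$ dense open subsets of $\QQ$ have dense intersection, so $\QQ$ adds no $\chi$-sequences.

\section{On $\CC(D)$ being small}

In this section we show that a generic elementary embedding can exclude $(\lambda,\lambda)$ from $\CC(D)$, even if it moves $D$.

\begin{lemma}\label{gap}
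$(\lambda,\lambda)\in\CC(D)$ if and only if there is a $(D,\lambda)$-gap. If $\lambda\ge\kappa$, the gap may be taken in a linear order whose universe is a subset of $\lambda$.
\end{lemma}

\begin{proof}
Suppose $J$ is a $\lambda^+$-saturated dense linear order and a pre-gap in $J$ has a separator $\bar B$. Choose $h(i)$ above all the $f_\alpha(i)$ in $B_i$ and below all the $g_\alpha(i)$ outside $B_i$. Then $f_\alpha<_Dh<_Dg_\alpha$ for all $\alpha$. So a witness to $(\lambda,\lambda)\in\CC(D)$ is a gap.

Conversely, given a gap in $J$, embed $J$ in a $\lambda^+$-saturated dense linear order $J'$. If $h\in(J')^\kappa$ satisfied $f_\alpha<_Dh<_Dg_\alpha$ for all $\alpha$, the sets $\{x\in J:x<h(i)\}$ would form a separator. For the last assertion, restrict $J$ to the values of the $f_\alpha$ and $g_\alpha$.
\end{proof}

The forcing in the next lemma may add subsets of $\kappa$ and may collapse $\lambda$.

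\begin{lemma}\label{pres}
Suppose that:
\begin{itemize}
\item[$(a)$] $D$ is an ultrafilter on $\kappa$, and $\chi$ is an infinite cardinal with $\chi^\kappa<\lambda=\cf\lambda$;
\item[$(b)$] $\RR\times\RR$ forces that every set of at most $\kappa$ ordinals is contained in a ground model set of ground model size at most $\chi$.
\end{itemize}
Then $\RR$ forces that no $(D,\lambda)$-gap of the ground model has an $E$-separator, for any proper filter $E\supseteq D$.
\end{lemma}

\begin{proof}
Suppose $r$ forces that $\dot{\bar B}$ is an $\dot E$-separator of the gap $\langle f_\alpha,g_\alpha:\alpha<\lambda\rangle$ in $J$. Take a generic $H^0\times H^1$ containing $(r,r)$, and let $\bar B^l,E^l$ be the interpretations by $H^l$.

\begin{claim}\label{meet}
If $b^0\in E^0$, $b^1\in E^1$ and $b^0\cap b^1\subseteq A\subseteq\kappa$ with $A\in V$, then $A\in D$.
\end{claim}

\begin{proof}
Let $(p^0,p^1)\in H^0\times H^1$ force $\dot b^0\cap\dot b^1\subseteq A$, where $\dot b^l$ is a name for the $l$th factor. Let $A^l$ be the set of $i$ such that some extension of $p^l$ forces $i\in\dot b^l$. Then $b^l\subseteq A^l\in V$, so $A^l\in E^l\cap V=D$. By the choice of $(p^0,p^1)$ we have $A^0\cap A^1\subseteq A$.
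\end{proof}

For each $i$ there is an initial segment $C_i\in V$ of $J$ with
\[
B^0_i\cap B^1_i\subseteq C_i\subseteq B^0_i\cup B^1_i.
\]
Indeed, if $B^0_i=B^1_i$, this set is in $V$ by mutual genericity. Otherwise take $C_i=\{x:x\le_Jy\}$ for some $y$ in the symmetric difference. By $(b)$ there is a family $\mathcal K\in V$ of at most $\chi$ initial segments of $J$ which contains every $C_i$.

For $\alpha<\lambda$, the ground model set
\[
\{i<\kappa:\text{for some }C\in\mathcal K,\ f_\alpha(i)\in C\text{ and }g_\alpha(i)\notin C\}
\]
includes $b_\alpha(\bar B^0)\cap b_\alpha(\bar B^1)$. By Claim \ref{meet} it is in $D$. So in $V$ we can choose $\bar C^\alpha\in\mathcal K^\kappa$ with $b_\alpha(\bar C^\alpha)\in D$. As $\chi^\kappa<\lambda$, one sequence is chosen for unboundedly many $\alpha$. It is a separator in $V$, a contradiction.
\end{proof}

\begin{theorem}\label{emb}
Suppose that $D$ is an ultrafilter on $\kappa$, $\lambda=\cf\lambda>2^\kappa$, and:
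\begin{itemize}
\item[$(a)$] $\RR$ adds an elementary embedding $j:V\to M$, with $M$ transitive, whose critical point is above $\kappa$ and which satisfies $\sup j[\lambda]<j(\lambda)$;
\item[$(b)$] $\RR$ satisfies Lemma \ref{pres}$(b)$ with $\chi=2^\kappa$.
\end{itemize}
Then every $(D,\lambda)$-pre-gap has a separator.
\end{theorem}

\begin{proof}
Let $(\bar f,\bar g)$ be a pre-gap in $J$. Put $\delta=\sup j[\lambda]$ and $h=j(\bar f)_\delta$. The set $j(D)$ includes $D$ and generates a proper filter $E$ on $\kappa$. For each $\alpha<\lambda$, elementarity gives
\[
\{i<\kappa:j(f_\alpha(i))<h(i)<j(g_\alpha(i))\}\in j(D).
\]
So the sets $B_i=\{x\in J:j(x)<h(i)\}$ form an $E$-separator. By Lemma \ref{pres}, $(\bar f,\bar g)$ is not a gap.
\end{proof}

\section{On $\CC(D)$ being large}

We now construct gaps. These constructions give the lower bounds in Section 5, and show that our upper bounds are sharp.

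\begin{definition}
A \emph{$\theta$-filtration} of an ordinal $\delta$ is a $\subseteq$-increasing sequence $\langle\tl_k:k<\theta\rangle$ of tree orders on $\delta$ whose union is the usual order of $\delta$. It is \emph{branchless} if no $\tl_k$ has a chain unbounded in $\delta$.
\end{definition}

Filtrations are the same as subadditive colourings $c:[\delta]^2\to\theta$, by letting $\alpha\tl_k\beta$ mean $\alpha<\beta$ and $c(\alpha,\beta)\le k$; see \cite[Section 3]{LHR}. For every regular $\theta$, Todor\v cevi\'c's function $\rho:[\theta^+]^2\to\theta$ is subadditive, and each set $\{\alpha<\beta:\rho(\alpha,\beta)\le k\}$ has size less than $\theta$ \cite{To}. Hence $\theta^+$ has a branchless $\theta$-filtration.

\begin{lemma}\label{trees}
Suppose that:
\begin{itemize}
\item[$(a)$] $D$ is an ultrafilter on $\kappa$, $A\in D$, $\varphi:A\to Y$, and $E$ is the (possibly principal) image of $D$ under $\varphi$;
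\item[$(b)$] for $y\in Y$, the cardinals $\theta_y<\lambda_y$ are regular, $|\varphi^{-1}\{y\}|<\lambda_y$, and $\lambda_y$ has a branchless $\theta_y$-filtration $\langle\tl^y_k:k<\theta_y\rangle$;
\item[$(c)$] $e\in\prod_{i\in A}\theta_{\varphi(i)}$, and $w\circ\varphi\le_De$ for every $w\in\prod_y\theta_y$.
\end{itemize}
Then $(\lambda,\lambda)\in\CC(D)$, where $\lambda=\cf(\prod_y\lambda_y/E)$.
\end{lemma}

\begin{proof}
Let $T$ be the disjoint union of the trees $T_i=(\lambda_{\varphi(i)},\tl^{\varphi(i)}_{e(i)})$ for $i\in A$, with nodes written $(i,\gamma)$. There are a linear order $J$ and points $l(t)<r(t)$ of $J$, for $t\in T$, with two properties:
\begin{itemize}
\item if $s<_Tt$, then $l(s)<l(t)<r(t)<r(s)$;
\item if $s,t$ are incomparable, then $[l(s),r(s)]$ and $[l(t),r(t)]$ are disjoint.
\end{itemize}
This is clear for finite subsets of $T$, and follows for $T$ by compactness.

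Let $\langle s_\alpha:\alpha<\lambda\rangle$ be increasing and cofinal in $\prod_y\lambda_y/E$. For $i\in A$ put $f_\alpha(i)=l(i,s_\alpha(\varphi(i)))$ and $g_\alpha(i)=r(i,s_\alpha(\varphi(i)))$. If $\alpha<\beta$, there is $w\in\prod_y\theta_y$ such that $s_\alpha(y)\tl^y_{w(y)}s_\beta(y)$ for $E$-almost all $y$. So by $(c)$ we have a pre-gap.

Let $\bar B$ be any sequence of initial segments of $J$. The set
\[
C_i=\{\gamma:l(i,\gamma)\in B_i,\ r(i,\gamma)\notin B_i\}
\]
is a chain of $T_i$, so it is bounded in $\lambda_{\varphi(i)}$. By $(b)$, some $s(y)<\lambda_y$ bounds all the $C_i$ with $\varphi(i)=y$. If $s<_Es_\alpha$, then $b_\alpha(\bar B)\notin D$. Hence there is no separator.
\end{proof}

\begin{corollary}\label{low}
$(a)$ Suppose $D$ is a countably incomplete ultrafilter on $\kappa$, and $\lambda=\cf\lambda>\kappa$ has a branchless $\omega$-filtration. Then $(\lambda,\lambda)\in\CC(D)$.

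$(b)$ Suppose $D$ is an ultrafilter on $\omega$ which is not a $P$-point. Let $\mu$ be the supremum of an increasing sequence $\langle\lambda_n:n<\omega\rangle$ of uncountable regular cardinals with branchless $\omega$-filtrations. If $\mu^{\aleph_0}=\mu^+$, then $(\mu^+,\mu^+)\in\CC(D)$.
\end{corollary}

\begin{proof}
For $(a)$, take $\varphi$ constant and $e:\kappa\to\omega$ unbounded modulo $D$.

For $(b)$, take $\varphi:\omega\to\omega$ which is neither constant nor finite-to-one on any set in $D$, and let $e(i)=i$. For every $w\in\omega^\omega$ the map $\varphi$ is finite-to-one on $\{i:i<w(\varphi(i))\}$, so clause $(c)$ of the lemma holds. As $E$ is non-principal, $\mu<\cf(\prod_n\lambda_n/E)\le\mu^{\aleph_0}$.
\end{proof}

For $\kappa$-complete ultrafilters the next theorem is \cite[Theorem 3.2]{GS1}, which extends a result of \cite{MS1} on normal measures. The work lies in the singular case.

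\begin{theorem}\label{zfc}
Suppose that $D$ is a uniform ultrafilter on $\kappa$. Then some $(\lambda_1,\lambda_2)\in\CC(D)$ satisfies $\kappa<\lambda_1+\lambda_2\le2^\kappa$. If $\kappa$ is regular, then $(\kappa^+,\kappa^+)\in\CC(D)$.
\end{theorem}

\begin{proof}
If $\kappa$ is regular, apply Lemma \ref{trees} with $\varphi$ constant, $\theta_y=\kappa$, $\lambda_y=\kappa^+$ and $e(i)=i$. So let $\kappa$ be singular, and assume that the conclusion fails.

\begin{claim}\label{coin}
Every non-empty $Z\subseteq\kappa^\kappa/D$ has a coinitial subset of size less than $\kappa$.
\end{claim}

\begin{proof}
We may assume that $Z$ has no least element. The set of its strict lower bounds is then non-empty and closed under successors. So $Z$ determines a cut of $\kappa^\kappa/D$ whose two cofinalities are infinite and at most $2^\kappa$.

This cut is not filled in $J^\kappa/D$ for any linear order $J\supseteq\kappa$. For if $h$ filled it, so would $i\mapsto\min\{\beta<\kappa:h(i)\le_J\beta\}$. Hence its cofinality belongs to $\CC(D)$. By our assumption the coinitiality of $Z$ is at most $\kappa$, and being regular it is less than $\kappa$.
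\end{proof}

Call $d:\kappa\to\kappa$ a \emph{generator} if it is injective on a set in $D$, and write $|d|$ for the function $i\mapsto|d(i)|$. By uniformity, if $d$ is a generator then $|d|$ exceeds every constant below $\kappa$ modulo $D$.

\begin{claim}
There is a generator $d$ for which $|d|/D$ is least.
\end{claim}

\begin{proof}
By Claim \ref{coin} there are an infinite cardinal $\sigma<\kappa$ and generators $d_\xi$, for $\xi<\sigma$, such that the $|d_\xi|/D$ are coinitial among the values in question. Let $d_\xi$ be injective on $A_\xi\in D$. For $i\in\bigcup_\xi A_\xi$, choose $\xi(i)$ to minimize $d_\xi(i)$ subject to $i\in A_\xi$. Using ordinal arithmetic, put
\[
d(i)=\sigma\cdot d_{\xi(i)}(i)+\xi(i).
\]
Then $d$ is injective on $\bigcup_\xi A_\xi$, and $|d|\le_D|d_\xi|$ for every $\xi$.
\end{proof}

Fix such a $d$, put $\nu=|d|$, and let
\[
H=\{(v\circ\varphi)/D: v,\varphi\in\kappa^\kappa\text{ and }\varphi<_D\nu\}.
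\]
Every infinite cardinal is closed under G\"odel pairing. Hence $H$ is closed under the pointwise application of any map $\kappa\times\kappa\to\kappa$. Also $d/D\notin H$, since $d=_Dv\circ\varphi$ with $\varphi<_D\nu$ would make $\varphi$ a generator with $|\varphi|<_D\nu$.

\begin{claim}
$H$ has a least element $h/D$ above $d/D$, and $h(i)$ is an infinite regular cardinal for $D$-almost all $i$.
\end{claim}

\begin{proof}
Let $v\rest\cf\kappa$ enumerate a cofinal subset of $\kappa$, and choose $\varphi(i)<\cf\kappa$ with $v(\varphi(i))>d(i)$. This shows that $H$ has elements above $d/D$. By Claim \ref{coin}, some family $(v_\xi\circ\varphi_\xi)/D$, for $\xi<\sigma<\kappa$, is coinitial among them, where $\varphi_\xi<_D\nu$. Choose $\xi(i)$ to minimize $v_\xi(\varphi_\xi(i))$ subject to $\varphi_\xi(i)<\nu(i)$ and $v_\xi(\varphi_\xi(i))>d(i)$, and let $h(i)$ be the minimum. This is a function of $\xi(i)$ and $\varphi_{\xi(i)}(i)$, both of which are below $\nu(i)$ almost everywhere. So $h/D\in H$, and it is the required least element.

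It follows that every member of $H$ below $h/D$ is below $d/D$. In particular $h(i)$ is almost everywhere a limit ordinal, since otherwise its predecessor would be a counterexample.

Suppose that $h(i)$ is almost everywhere singular. The function $i\mapsto\cf h(i)$ represents a member of $H$ below $h/D$. So almost everywhere $\cf h(i)<d(i)$, and hence $\cf h(i)\le\nu(i)$. Fix a cofinal map $c_\beta:\cf\beta\to\beta$ for each limit $\beta<\kappa$, and choose $\psi(i)<\cf h(i)$ with $c_{h(i)}(\psi(i))>d(i)$. As $\psi<_D\nu$, the function $i\mapsto c_{h(i)}(\psi(i))$ represents a member of $H$ strictly between $d/D$ and $h/D$. This is a contradiction.
\end{proof}

Write $h=_Dv\circ\varphi$ with $\varphi<_D\nu$. Take $A\in D$ on which $d$ is injective and $v(\varphi(i))$ is an infinite regular cardinal above $d(i)$. For $y\in\varphi[A]$ put $\theta_y=v(y)$ and $\lambda_y=\theta_y^+$. The function $d$ maps $A\cap\varphi^{-1}\{y\}$ injectively into $\theta_y$. If $w\in\prod_y\theta_y$, then $(w\circ\varphi)/D$ is a member of $H$ below $h/D$, so $w\circ\varphi<_Dd$.

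Lemma \ref{trees}, with $e=d$, now gives $(\lambda,\lambda)\in\CC(D)$ for $\lambda=\cf(\prod_y\lambda_y/E)\le2^\kappa$. For each $\sigma<\kappa$ we have $\lambda_y>\sigma$ for $E$-almost all $y$, so $\lambda>\sigma$. As $\kappa$ is singular, $\lambda>\kappa$, contrary to our assumption.
\end{proof}

The last result of this section explains the definition of $X^*$.

\begin{lemma}[GCH]\label{closure}
Suppose that $D_0$ is an ultrafilter on $\omega$, $\mu$ is singular, and $(\lambda,\lambda)\in\CC(D_0)$ for unboundedly many $\lambda<\mu$. Then $(\mu^+,\mu^+)\in\CC(D)$ for some countably incomplete ultrafilter $D$ on $\cf\mu$.
\end{lemma}

\begin{proof}
Let $\tau=\cf\mu$. Choose $(D_0,\lambda_y)$-gaps $(\bar f^y,\bar g^y)$ in orders $J_y$, where $\langle\lambda_y:y<\tau\rangle$ increases to $\mu$. Let $E$ be a uniform ultrafilter on $\tau$. By GCH there is an increasing cofinal sequence $\langle s_\alpha:\alpha<\mu^+\rangle$ in $\prod_y\lambda_y/E$.

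Let $D$ consist of the subsets of $\tau\times\omega$ whose $y$th section is in $D_0$ for $E$-almost all $y$. In the ordered sum of the $J_y$, the functions
\[
f_\alpha(y,n)=f^y_{s_\alpha(y)}(n),\qquad g_\alpha(y,n)=g^y_{s_\alpha(y)}(n)
\]
form a $(D,\mu^+)$-pre-gap. Given $\bar B$ and $y$, the sequence $\langle B_{y,n}\cap J_y:n<\omega\rangle$ is not a separator of $(\bar f^y,\bar g^y)$. So it fails at every index from some $s(y)<\lambda_y$ on. If $s<_Es_\alpha$, then $b_\alpha(\bar B)\notin D$.
\end{proof}

\section{A global consistency result}

From now on, assume that $V$ has a proper class of supercompact cardinals. Let $\nu_0=\omega$, and let $\nu_{\xi+1}$ be the least supercompact cardinal above $\nu_\xi$. For limit $\xi$, let $\nu_\xi$ be the least regular cardinal $\ge\sup_{\zeta<\xi}\nu_\zeta$. Force with the Easton support iteration that uses $\Col(\nu_\xi,{<}\nu_{\xi+1})$ at stage $\xi$. Let $W$ be the final model, and let $W_\xi$ be the model obtained after the first $\xi$ stages.

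The usual analysis of such iterations \cite{Cu} gives the following.
\begin{itemize}
\item $\nu_{\xi+1}$ is supercompact in $W_\xi$, since the first $\xi$ stages have smaller size.
\item For $\eta>\xi+1$, the model $W_\eta$ is an extension of $W_{\xi+1}$ by a separative $\nu_{\xi+1}$-directed closed forcing.
\item $W$ satisfies ZFC${}+{}$GCH, and its infinite regular cardinals are the $\nu_\xi$. (At singular cardinals, GCH uses Solovay's theorem \cite{So} that SCH holds above a strongly compact cardinal.)
\end{itemize}
Every inaccessible cardinal of $W$ is an inaccessible limit of supercompact cardinals in $V$. By cutting $V$ at the first such limit, if there is one, we can arrange that $W$ has no Mahlo cardinal. We assume this only where it is stated.

\begin{definition}
A \emph{standard product} is an Easton support product, over a set of regular cardinals $\alpha$, of posets $\Add(\alpha,I_\alpha)\times\RR_\alpha$. Here $I_\alpha$ is any set, and $\RR_\alpha$ is separative, $\alpha$-directed closed and of size at most $\alpha$. Either factor may be trivial.
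\end{definition}

If $\chi$ is regular and $\chi^{<\chi}=\chi$, then the part of a standard product on the coordinates $\le\chi$ is $\chi^+$-c.c., and the remaining part is $\chi^+$-closed. So under GCH standard products preserve cofinalities.

\begin{lemma}\label{cover}
Suppose that GCH holds at all cardinals $\le\kappa$, $\PP$ is a standard product and $\EE$ is $\kappa^+$-closed. Then $\PP\times\EE$ forces that every set of at most $\kappa$ ordinals is contained in a ground model set of size $\kappa$.
\end{lemma}

\begin{proof}
For regular $\chi\le\kappa$, the forcing is the product of a $\chi^+$-c.c.\ poset and a $\chi^+$-closed poset. By Easton's lemma, sets of size $\chi$ are covered by ground model sets of size $\chi$.

If $\kappa$ is singular, split the given set into $\cf\kappa$ pieces of size less than $\kappa$, and cover each piece by a ground model set of size less than $\kappa$. These covering sets all belong to one ground model family of size $\cf\kappa$. Take the union of those members of the family which have size less than $\kappa$.
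\end{proof}

Consequently, every model of ZFC between $W$ and its extension by a standard product satisfies SCH, and satisfies
\begin{equation}\label{arith}
\tau^\kappa\le\tau\cdot2^\kappa\quad\text{for all regular }\tau\text{ and all infinite }\kappa.
\end{equation}

\begin{theorem}\label{base}
Suppose that $G$ is generic over $W$ for a standard product $\PP$. In $W[G]$, if $D$ is an ultrafilter on $\kappa$ and $\lambda=\cf\lambda>2^\kappa$, then every $(D,\lambda)$-pre-gap has a separator.
\end{theorem}

\begin{proof}
By Lemma \ref{gap}, the assertion depends only on $H(\lambda^+)$. So we may replace $W$ by $W_\eta$ for a large successor ordinal $\eta$. Let $\nu=\kappa^+=\nu_\xi$ and $\rho=\kappa^{++}=\nu_{\xi+1}$, so that $\rho\le\lambda$. Split $\PP$ as $\PP_{<\rho}\times\PP_{\ge\rho}$, and put $V_1=W_\eta[G_{\ge\rho}]$. Thus $V_1$ is an extension of $W_\xi$ by $\Col(\nu,{<}\rho)*\dot\QQ$, where $\QQ$ is separative and $\rho$-directed closed.

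In $W_\xi$, take an embedding $j:W_\xi\to M$ witnessing that $\rho$ is $\zeta$-supercompact, for some $\zeta$ much larger than $\lambda$ and this forcing. Since $j[\lambda]\in M$ and $j(\lambda)>\lambda$ is regular in $M$, we have $\sup j[\lambda]<j(\lambda)$.

We first lift $j$ to $V_1$ in the usual way. By Magidor's absorption lemma \cite[Lemma 3]{Ma}, applied in $M$, the inclusion of $\Col(\nu,{<}\rho)$ in $\Col(\nu,{<}j(\rho))$ extends to a complete embedding of $\Col(\nu,{<}\rho)*\dot\QQ$ with $\nu$-closed quotient. Force with this quotient over $V_1$, and lift $j$ to $W_{\xi+1}$. The pointwise image of the $\QQ$-generic filter is a directed set of size less than $j(\rho)$ in the target model. Force with $j(\QQ)$ below a lower bound of it, and lift $j$ to $j:V_1\to M_1$.

The target models are closed under sequences of length less than $\nu$. So the two steps together form a $\nu$-closed forcing $\EE\in V_1$, and $M_1$ and $V_1$ have the same $\kappa$-sequences of ordinals. The action of $j$ on ordinals is definable in $V_1$.

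It remains to lift through $\PP_{<\rho}$. We may assume that each $I_\alpha$ is an ordinal and that the universe of $\RR_\alpha$ is a subset of $\alpha$. Then $j(\PP_{<\rho})$ is the Easton product of the posets $\Add(\alpha,j(I_\alpha))\times\RR_\alpha$ for $\alpha\le\nu$. Its conditions are coded by $\kappa$-sequences of ordinals, so $M_1$ and $V_1$ compute this product in the same way. The map $j$ acts on conditions by copying $I_\alpha$ onto $j[I_\alpha]$. Hence
\[
j(\PP_{<\rho})\cong\PP_{<\rho}\times\mathbb A,
\]
where $\mathbb A\in V_1$ is the Easton product of the posets $\Add(\alpha,j(I_\alpha)\setminus j[I_\alpha])$. So forcing with $\RR=\EE\times\mathbb A$ over $V_1[G_{<\rho}]=W_\eta[G]$ lifts $j$ to $W_\eta[G]$.

The extension of $W_\eta[G]$ by $\RR\times\RR$ is the extension of $V_1$ by
\[
(\PP_{<\rho}\times\mathbb A\times\mathbb A)\times(\EE\times\EE).
\]
In $V_1$ the first factor is a standard product, the second is $\kappa^+$-closed, and GCH holds up to $\kappa$. Lemma \ref{cover} gives clause $(b)$ of Theorem \ref{emb}, and that theorem completes the proof.
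\end{proof}

\begin{theorem}\label{global}
$(a)$ In $W$, GCH holds, and for every infinite $\kappa$ and every uniform ultrafilter $D$ on $\kappa$,
\[
\max\{\lambda_1+\lambda_2:(\lambda_1,\lambda_2)\in\CC(D)\}=\kappa^+.
\]

$(b)$ Let $F$ be an Easton function of $W$. In the Easton extension of $W$ in which $2^\alpha=F(\alpha)$ for all regular $\alpha$, we have $\CC_{>2^\kappa}(D)=\emptyset$ for every $\kappa$ and every ultrafilter $D$ on $\kappa$.
\end{theorem}

\begin{proof}
By Theorem \ref{sym} and Lemma \ref{gap}, a member of $\CC_{>2^\kappa}(D)$ gives a $(D,\lambda)$-gap in $H(\lambda^+)$, with $\lambda>2^\kappa$. The coordinates of an Easton product above $\lambda$ do not change $H(\lambda^+)$. So Theorem \ref{base} gives both upper bounds. The bound in $(a)$ is attained by Theorem \ref{zfc}.
\end{proof}

\begin{remark}
The bound in $(b)$ is also optimal. For every regular $\lambda$ with $\kappa<\lambda\le2^\kappa$ there is an ultrafilter $D$ on $\kappa$ such that the non-standard part of $\omega^\kappa/D$ has coinitiality $\lambda$ \cite[Theorem VI.3.12]{Sh}, and then $(\aleph_0,\lambda)\in\CC(D)$.

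Large cardinals cannot be avoided. The principle $\square(\lambda)$ gives a branchless $\omega$-filtration of $\lambda$, by \cite[Theorem 3.4]{LHL} and \cite[Proposition 6.5]{LH}. So by Corollary \ref{low}, the conclusion of the theorem refutes $\square(\lambda)$ for all regular $\lambda>2^{\aleph_0}$.
\end{remark}

\section{More on $\CC(D)$: prescribing the cuts above $2^\kappa$}

In this section we add cuts at chosen cardinals, and show that no unwanted cuts appear. We work in $W$, and begin with the forcing at one cardinal.

\begin{definition}
Let $\alpha$ be regular and uncountable. A member $p$ of $\Sp_\alpha$ is an $\omega$-filtration $\langle\tl^p_k:k<\omega\rangle$ of an ordinal $\gamma^p+1<\alpha$, in which $0$ is the least element of $\tl^p_0$. Put $q\le_\omega p$ if $\gamma^p\le\gamma^q$ and $p$ is the restriction of $q$ to $\gamma^p+1$. For $k<\omega$, put $q\le_kp$ if in addition $\gamma^p\tle^q_k\gamma^q$.
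\end{definition}

The orders $\le_k$ increase with $k$, and their union is $\le_\omega$. Forcing with $\le_\omega$ adds an $\omega$-filtration of $\alpha$. Forcing with $\le_0$ adds one together with an unbounded $\tl_0$-chain.

To place a new top point on a filtration of $\delta$, we specify the set $C_l$ of its $\tl_l$-predecessors for each $l$. Any increasing sequence $\langle C_l:l<\omega\rangle$ with union $\delta$ will do, provided each $C_l$ is a downward closed $\tl_l$-chain containing $0$.

\begin{lemma}\label{one}
$(a)$ Suppose that $\mathcal C\subseteq\Sp_\alpha$ is a non-empty $\le_0$-chain, $k<\omega$, and $q\le_kp$ for all $p\in\mathcal C$. Then there is $r\le_kq$ such that $\gamma^r>\gamma^q$ and $r\le_0p$ for all $p\in\mathcal C$. Moreover, if $l<k$ and $\beta\tl^r_l\gamma^r$, then $\beta\le\gamma^p$ for some $p\in\mathcal C$.

$(b)$ $(\Sp_\alpha,\le_0)$ is separative, $\alpha$-directed closed and of size $\alpha$.
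\end{lemma}

\begin{proof}
$(a)$ Place a top point on $q$. Use $C_l=\{\beta:\beta\tle^q_l\gamma^p\text{ for some }p\in\mathcal C\}$ for $l<k$, and $C_l=\{\beta:\beta\tle^q_l\gamma^q\}$ for $l\ge k$.

$(b)$ Two $\le_0$-compatible conditions are $\le_0$-comparable, so directed sets are chains. Suppose $\mathcal C$ is a chain of size less than $\alpha$ with no strongest member. Place a top point on its union, using $C_l=\bigcup_{p\in\mathcal C}\{\beta:\beta\tle^p_l\gamma^p\}$. This gives a lower bound.

If $q$ is strictly $\le_0$-below $p$, then $(a)$, with $\mathcal C=\{p\}$ and $k=1$, gives $r\le_0p$ which is $\le_0$-incompatible with $q$. This proves separativity. The size is computed from GCH.
\end{proof}

Fix an Easton function $F$ and a class $X$ of uncountable regular cardinals. Put $I_\alpha=F(\alpha)$ if $F(\alpha)>\alpha^+$, and $I_\alpha=\emptyset$ otherwise. Let $P$ be the Easton support product whose factor at a regular $\alpha$ is $\Add(\alpha,I_\alpha)\times\Sp_\alpha$ if $\alpha\in X$, and $\Add(\alpha,I_\alpha)$ if not.

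For $u:X\to\omega+1$, the order $\le_u$ on $P$ uses $\le_{u(\alpha)}$ on $\Sp_\alpha$ and the usual order on the Cohen factors. We identify $0$ and $\omega$ with constant functions. \emph{Our forcing is $(P,\le_\omega)$.}

Apply Lemma \ref{one}$(a)$ at each coordinate where $q$ is non-trivial, keeping the Cohen part of $q$. This gives two amalgamation properties.
\begin{itemize}
\item[(A1)] If $q\le_up$, then some $r\le_uq$ satisfies $r\le_0p$.
\item[(A2)] Suppose $u$ has finite values, $\mathcal C$ is a non-empty $\le_0$-chain, and $q\le_up$ for all $p\in\mathcal C$. Then some $r\le_uq$ satisfies $r\le_0p$ for all $p\in\mathcal C$.
\end{itemize}
By (A1), the identity is a projection from $(P,\le_0)$ to $(P,\le_u)$. By Lemma \ref{one}$(b)$, the restriction of $(P,\le_0)$ to any set of coordinates is a standard product.

For regular $\chi$, the part of $(P,\le_\omega)$ up to $\chi$ is $\chi^+$-c.c. The part above $\chi$ is $\chi^+$-strategically closed, because (A1) lets the second player keep her moves $\le_0$-decreasing. Easton's argument therefore applies. The forcing $(P,\le_\omega)$ preserves ZFC and cofinalities, it forces $2^\alpha=F(\alpha)$ for regular $\alpha$, and its coordinates above $\chi$ do not change $H(\chi^+)$.

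\begin{lemma}\label{branchless}
If $\lambda\in X$, then $(P,\le_\omega)$ forces that the generic $\omega$-filtration of $\lambda$ is branchless.
\end{lemma}

\begin{proof}
We may discard the coordinates above $\lambda$. In any model, $\Add(\omega,I_\omega)$ is $\lambda$-Knaster, so it adds no unbounded chain to a tree on $\lambda$ which has none. Hence we may discard this factor too. Then $\le_0$ is countably closed. Write $\gamma(p)$ for the top point of the $\Sp_\lambda$-component of $p$.

Suppose $p_0$ forces that $\dot C$ is an unbounded $\tl_k$-chain. Given $p_n$, choose $q_n\le_\omega p_n$ and $\beta_n$ with $\gamma(p_n)<\beta_n\le\gamma(q_n)$ and $q_n\Vdash\beta_n\in\dot C$. Apply (A1), using an index greater than $n$ at the coordinate $\lambda$. We get $p_{n+1}\le_0p_n$ such that $p_{n+1}\le_\omega q_n$ and $\beta_n$ is not $\tl_n$-below $\gamma(p_{n+1})$.

Let $p$ be a $\le_0$-lower bound of the $p_n$. Since $\beta_n<\gamma(p_{n+1})\tl_0\gamma(p)$, the point $\beta_n$ is not $\tl_n$-below $\gamma(p)$. In a generic extension below $p$, choose $\beta\in C$ above $\gamma(p)$, and $n\ge k$ with $\gamma(p)\tl_n\beta$. We also have $\beta_n\tl_n\beta$, so $\beta_n\tl_n\gamma(p)$. This is a contradiction.
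\end{proof}

We can now prove the main theorem. Let
\[
X^*_\omega=X\cup\{\mu^+:\mu>\cf\mu=\omega\text{ and }\sup(X\cap\mu)=\mu\}.
\]

\begin{theorem}\label{main}
Suppose that, in $W$, $F$ is an Easton function and $X$ is a class of uncountable regular cardinals. Then there is a cofinality preserving class generic extension of $W$ in which $2^\alpha=F(\alpha)$ for all regular $\alpha$ and the following hold.
\begin{itemize}
\item[$(a)$] For every $\kappa$ and every ultrafilter $D$ on $\kappa$,
\[
\CC_{>2^\kappa}(D)\subseteq\{(\lambda,\lambda):\lambda\in X^*\}.
\]
\item[$(b)$] If $D$ is a countably incomplete ultrafilter on $\kappa$ and $\kappa<\lambda\in X$, then $(\lambda,\lambda)\in\CC(D)$.
\item[$(c)$] Suppose that $F(\omega)=\aleph_1$ and $W$ has no Mahlo cardinal. Then for every ultrafilter $D$ on $\omega$,
\[
\CC_{>\aleph_1}(D)=
\begin{cases}
\{(\lambda,\lambda):\aleph_1<\lambda\in X\}&\text{if $D$ is a $P$-point},\\
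\{(\lambda,\lambda):\aleph_1<\lambda\in X^*_\omega\}&\text{otherwise}.
\end{cases}
\]
\end{itemize}
\end{theorem}

In $(c)$ the continuum hypothesis holds, so ultrafilters of both kinds exist.

\begin{proof}
Let $G$ be generic for $(P,\le_\omega)$. Lemma \ref{branchless} and Corollary \ref{low} give $(b)$ and the inclusions $\supseteq$ in $(c)$.

For the other inclusions, suppose that in $W[G]$ we have an ultrafilter $D$ on $\kappa$, a regular $\lambda>2^\kappa$, and a $(D,\lambda)$-gap $(\bar f,\bar g)$ in an order $J$ whose universe is a subset of $\lambda$. By Theorem \ref{sym} and Lemma \ref{gap}, it suffices to get a contradiction when $\lambda\notin X$ and one of the following holds:
\begin{itemize}
\item[(I)] $X\cap\lambda\subseteq\tau+1$ for some regular $\tau<\lambda$;
\item[(II)] $\lambda$ is inaccessible in $W$;
\item[(III)] the hypotheses of $(c)$ hold, $\kappa=\omega$, $\lambda=\mu^+$ for a singular $\mu$, and either $\cf\mu>\omega$ or $D$ is a $P$-point.
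\end{itemize}
Indeed, (I) and (II) cover every $\lambda\notin X^*$.

Discard the coordinates above $\lambda$, so that now $X\subseteq\lambda$. Let $\TT$ be the part of $G$ on the factors $\Sp_\alpha$, ordered by $\le_0$. This is the quotient forcing of our projection. Forcing with it over $W[G]$ gives a $\le_0$-generic filter $G^0$ which projects to $G$.

For $Y\subseteq X$ in $W$, let $v_Y$ take the value $\omega$ on $Y$ and $0$ elsewhere. Let $N_Y$ be the extension of $W$ by the projection of $G^0$ to $(P,\le_{v_Y})$. Thus
\[
W[G]=N_X\subseteq N_Y\subseteq N_\emptyset=W[G^0].
\]
We have $\TT\cong\TT\rest Y\times\TT\rest(X\setminus Y)$, and $N_Y$ is the extension of $N_X$ by the second factor. For regular $\tau$ we have $|\TT\rest(\tau+1)|\le\tau$. All the models $N_Y$ satisfy SCH and have the same continuum function. By \eqref{arith}, in each of them $\tau^\kappa<\lambda$ for all regular $\tau<\lambda$.

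\medskip\noindent\textbf{Case I.}
In $N_\emptyset$, extend $D$ to an ultrafilter $E$. Theorem \ref{base} gives an $E$-separator. As $|\TT|\le\tau$, this contradicts Lemma \ref{pres}, with $\chi=\tau+\kappa$.

\medskip\noindent\textbf{Preparation for Cases II and III.}
Here $\TT$ need not be small. We shall find two $\le_0$-generic filters which have the same projection but give very different separators.

In Case II fix a regular $\chi$ with $\kappa\le\chi<\lambda$. In Case III let $\chi=\omega$. Put
\[
W'=W[G^0\rest(\chi+1)],\qquad N=N_{X\setminus(\chi+1)}.
\]
In Case III the factor at $\omega$ is trivial, so $W'=W$ and $N=W[G]$. In Case II, replace $D$ by an ultrafilter of $N$ extending it. By Lemma \ref{pres}, $(\bar f,\bar g)$ is still a gap in $N$.

From now on, $P$, $G^0$ and $X$ denote their restrictions to the coordinates above $\chi$, and we force over $W'$. Thus $N=N_X$. The order $\le_0$ is $\chi^+$-closed in $W$. By Easton's lemma, $W'$, $N$ and $N_\emptyset$ have the same $\kappa$-sequences of ordinals. So $D$ is an ultrafilter in $N_\emptyset$, and Theorem \ref{base} gives a separator $\bar B\in N_\emptyset$. Let $\theta_i$ be the least size in $N_\emptyset$ of a cofinal subset of $B_i$.

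\begin{claim}\label{new}
For $D$-almost all $i$ we have $B_i\notin N$. For every regular $\tau<\lambda$, we have $\theta_i>\tau$ for $D$-almost all $i$.
\end{claim}

\begin{proof}
If $B_i\in N$ for almost all $i$, then the sequence of these $B_i$ is in $N$ and gives a separator there.

Suppose that for almost all $i$ there is a cofinal $K_i\subseteq B_i$ with $|K_i|\le\tau$. For each $\alpha$ choose $h_\alpha\in\prod_iK_i$, defined almost everywhere, with $f_\alpha\le_Dh_\alpha$. Then $h_\alpha<_Dg_\beta$ for all $\beta$. As $\tau^\kappa<\lambda$, one function $h$ is chosen for unboundedly many $\alpha$. It lies in $N$, and the sets $\{x:x\le_Jh(i)\}$ form a separator in $N$. This is a contradiction.
\end{proof}

\begin{claim}\label{small}
Suppose that $Z\subseteq Y\subseteq X$ are in $W$, $\tau$ is regular, $Y\setminus Z\subseteq\tau+1$ and $\theta_i>\tau$. If $B_i\in N_Z$, then $B_i\in N_Y$.
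\end{claim}

\begin{proof}
The model $N_Z$ is an extension of $N_Y$ by a forcing of size at most $\tau$. Each condition in the generic filter determines an initial segment of $J$ lying in $N_Y$, namely the downward closure of the points it forces into $B_i$. The union of these segments is $B_i$. If none of them were equal to $B_i$, then choosing a point of $B_i$ above each would give $\theta_i\le\tau$.
\end{proof}

Fix $\le_\omega$-names for $D$, $J$ and the gap, and $\le_0$-names $\dot B_i$ for the sets $B_i$. Choose $p_*\in G^0$ which forces, for $\le_\omega$, that we have a gap, and forces, for $\le_0$, that the $\dot B_i$ form a separator. We may strengthen $p_*$ within $G^0$ when needed. Below, ``forces'' refers to $\le_0$.

A \emph{twin} is a triple $(p,q,u)\in W$ such that $p,q\le_0p_*$, $u:X\to\omega$ and $q\le_up$. It \emph{splits} $i$ if, for some $x<\lambda$, the conditions $p$ and $q$ decide ``$x\in\dot B_i$'' in opposite ways.

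\begin{claim}\label{nosplit}
Suppose that $A\in W'$ and $p_*$ forces $A\in\dot D$. Then no twin splits every $i\in A$.
\end{claim}

\begin{proof}
Suppose that $(p,q,u)$ does, as witnessed by $\langle x_i:i\in A\rangle\in W'$. Take a $\le_\omega$-generic filter $G'$ over $W'$ containing $q$, and hence $p$. Interpret the ultrafilter and the gap by $G'$. Since $p,q\in G'$, in a further extension there are two $\le_0$-generic filters which project to $G'$ and contain $p$ and $q$ respectively. They give separators $\bar B^p$ and $\bar B^q$ of this one gap.

For $i\in A$, the point $x_i$ lies in exactly one of $B^p_i$ and $B^q_i$. So for every $\alpha$,
\[
i\in A\cap b_\alpha(\bar B^p)\cap b_\alpha(\bar B^q)\implies f_\alpha(i)<_Jx_i<_Jg_\alpha(i).
\]
Hence the sets $\{x:x\le_Jx_i\}$ form a separator in $W'[G']$, contrary to the choice of $p_*$.
\end{proof}

\begin{claim}\label{step}
Suppose that $(p,q,u)$ is a twin, $Y\subseteq X$ is in $W$, and $p_*$ forces $\dot B_i\notin N_Y$. Then there is a twin $(p',q',u')$ which splits $i$, such that $p'\le_0p$, $q'\le_0q$, $u'\ge u$, and $u'=u$ outside $Y$.
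\end{claim}

\begin{proof}
There are $r^0,r^1\le_0q$ which have a common $\le_{v_Y}$-extension $s$ and decide some statement ``$x\in\dot B_i$'' in opposite ways. Otherwise $q$ would force that $\dot B_i$ is the set of $x$ such that some $r\le_0q$ in the projected $\le_{v_Y}$-generic filter forces $x\in\dot B_i$. That set belongs to $N_Y$.

Let $w=\max(u,v_Y)$, so that $s\le_wp$. By (A1) choose $p'\le_0p$ with $p'\le_ws$. After a further $\le_0$-extension, $p'$ decides ``$x\in\dot B_i$''. Let $r^l$ decide it the other way. As $p'\le_wr^l$, (A1) gives $q'\le_0r^l$ with $q'\le_wp'$. Finally, raise the values of $u$ on $Y$ to natural numbers large enough that $q'\le_{u'}p'$.
\end{proof}

\begin{claim}\label{limit}
Suppose that $\delta<\chi^+$ and $\langle(p_\xi,q_\xi,u):\xi<\delta\rangle\in W$ is a sequence of twins with the same $u$. Suppose that the $p_\xi$ and the $q_\xi$ are both $\le_0$-decreasing. Then there is a twin $(p,q,u)$ with $p\le_0p_\xi$ and $q\le_0q_\xi$ for all $\xi$.
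\end{claim}

\begin{proof}
Let $s$ be a $\le_0$-lower bound of the $q_\xi$. Then $s\le_up_\xi$ for all $\xi$. By (A2) there is $p\le_us$ which is $\le_0$-below all the $p_\xi$. By (A1) there is $q\le_0s$ with $q\le_up$.
\end{proof}

In each remaining case we contradict Claim \ref{nosplit} by splitting the indices one at a time. The point is to keep the values of $u$ finite.

\medskip\noindent\textbf{Case II.}
Those $\theta_i$ which are below $\lambda$ are bounded in $\lambda$. So Claim \ref{new} gives $A\in D$ such that $B_i\notin N$ and $\theta_i\ge\lambda$ for $i\in A$. By Claim \ref{small}, $B_i\notin N_{X\setminus\eta}$ for all $i\in A$ and $\eta<\lambda$. We have $A\in W'$, and we may assume that $p_*$ forces these facts.

In $W$, let $\QQ$ consist of all $(p,q,u,\eta)$ such that $(p,q,u)$ is a twin, $\eta<\lambda$, and $p,q$ are trivial on $\Sp_\alpha$ for every $\alpha\in X\setminus\eta$. Every twin admits such an $\eta$, because Easton supports are bounded below $\lambda$ and $\lambda\notin X$. Put $(p',q',u',\eta')\le(p,q,u,\eta)$ if
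\[
p'\le_0p,\qquad q'\le_0q,\qquad\eta'\ge\eta,\qquad u'\rest\eta=u\rest\eta.
\]

The poset $\QQ$ is $\chi^+$-closed in $W$. Indeed, given a decreasing sequence of length less than $\chi^+$, choose $u$ which agrees with each $u_\xi$ below $\eta_\xi$. Then every $(p_\xi,q_\xi,u)$ is a twin, and Claim \ref{limit} applies.

For $i\in A$, the conditions whose twin splits $i$ form an open subset of $\QQ$ in $W'$. It is dense by Claim \ref{step}, applied with $Y=X\setminus\eta$. As $W'$ is a $\chi^+$-c.c.\ extension of $W$, Easton's lemma gives a condition in all of these sets. This contradicts Claim \ref{nosplit}.

\medskip\noindent\textbf{Case III.}
Now $W'=W$, and $W$ is closed under $\omega$-sequences in $N_\emptyset$.

\begin{claim}\label{pf}
There are $A\in D$ and sets $Y_i\subseteq X$ in $W$, for $i\in A$, such that $B_i\notin N_{Y_i}$ and each $\alpha\in X$ belongs to only finitely many $Y_i$.
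\end{claim}

\begin{proof}
Work in $N_\emptyset$. First suppose that $\cf\mu=\omega$, so that $D$ is a $P$-point. Let $\langle\tau_n:n<\omega\rangle$ be a sequence of regular cardinals increasing to $\mu$. By Claim \ref{new}, the sets
\[
A_n=\{i:B_i\notin N\text{ and }\theta_i>\tau_n\}
\]
are in $D$. Choose $A\subseteq A_0$ in $D$ with every $A\setminus A_n$ finite. For $i\in A$, let $n(i)$ be the largest $n\le i$ with $i\in A_n$. Then $n(i)$ tends to infinity along $A$. By Claim \ref{small}, the sets $Y_i=X\setminus(\tau_{n(i)}+1)$ are as required.

Now suppose that $\cf\mu>\omega$. By Claim \ref{new} there is $A\in D$ with $B_i\notin N$ and $\theta_i\ge\mu$ for $i\in A$. Let $\mathcal A=\mathcal P(X)^W$, which is a $\sigma$-algebra in $N_\emptyset$. For $i\in A$ put
\[
\mathcal I_i=\{Y\in\mathcal A:B_i\in N_Y\}.
\]
This family is downward closed in $\mathcal A$ and does not contain $X$. It contains the singletons, by Claim \ref{small}. If $Y$ and $Y'$ are disjoint, then $N_Y$ and $N_{Y'}$ are mutually generic extensions of $N_{Y\cup Y'}$, so a subset of $J$ lying in both lies in $N_{Y\cup Y'}$. Hence $\mathcal I_i$ is a proper ideal. Choose an ultrafilter $U_i$ on $\mathcal A$ disjoint from it.

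Let $\mathcal N$ be the $\sigma$-ideal of $\mathcal A$ generated by the sets which belong to no $U_i$. If $X\in\mathcal N$, then $X$ is the union of an increasing sequence $\langle Z_n:n<\omega\rangle$ of such sets. The sets $Y_i=X\setminus Z_i\in U_i$ are then as required.

It remains to show that $X\notin\mathcal N$ yields a Mahlo cardinal in $W$. Every set outside $\mathcal N$ belongs to one of the countably many $U_i$. So a disjoint family of such sets is countable, and therefore $\mathcal A/\mathcal N$ is c.c.c. Force with this algebra over $N_\emptyset$. We get a non-principal ultrafilter $U$ on $\mathcal P(X)^W$. Form the ultrapower by $U$ of a large rank initial segment of $W$, using functions in $W$.

This ultrapower is well-founded. By the chain condition and the closure of $W$ under $\omega$-sequences, every name for a function in $W$ with domain $X$ is forced to agree modulo $U$ with a single function in $W$. So a name for a descending sequence would give a set $Z\notin\mathcal N$ and ordinal valued functions $h_n$ such that $h_{n+1}<h_n$ on $Z$, outside a set in $\mathcal N$. This is impossible, as $\mathcal N$ is a $\sigma$-ideal.

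Let $j$ be the embedding into the transitive collapse of the ultrapower, and let $\delta$ be its critical point. Then $\delta$ is uncountable and regular in $W$. No cofinalities have been changed, so $\delta$ is regular in the target model. Also $\delta\in j(C)$ for every club $C\subseteq\delta$ in $W$. By elementarity each such club contains a regular cardinal. Since GCH holds in $W$, the cardinal $\delta$ is Mahlo there, contrary to the hypothesis.
\end{proof}

The sequence $\langle Y_i:i\in A\rangle$ is in $W$. We may assume that $p_*$ forces $A\in\dot D$, and forces $\dot B_i\notin N_{Y_i}$ for $i\in A$. Working in $W$, start with $(p_*,p_*,0)$ and apply Claim \ref{step} to the members of $A$ in turn, using $Y_i$ for $i$. This gives twins $(p_n,q_n,u_n)$ for $n<\omega$.

Each value $u_n(\alpha)$ is raised only finitely often, so $u=\sup_nu_n$ has finite values. Every $(p_n,q_n,u)$ is a twin. By Claim \ref{limit}, some twin splits every $i\in A$. This contradicts Claim \ref{nosplit}, and the proof is complete.
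\end{proof}

\begin{corollary}\label{iff}
For a class $X$ of uncountable regular cardinals of $W$, the following are equivalent.
\begin{itemize}
\item[$(a)$] $X=X^*$.
\item[$(b)$] In some cofinality preserving class generic extension of $W$, GCH holds and
\[
\CC_{>\kappa^+}(D)=\{(\lambda,\lambda):\kappa^+<\lambda\in X\}
\]
for every $\kappa$ and every countably incomplete ultrafilter $D$ on $\kappa$.
\end{itemize}
\end{corollary}

\begin{proof}
If $(a)$ holds, apply Theorem \ref{main} with $F(\alpha)=\alpha^+$. Suppose that $(b)$ holds, and let $\mu$ be singular with $\sup(X\cap\mu)=\mu$. In the extension, Lemma \ref{closure} applies to any ultrafilter $D_0$ on $\omega$. It gives $(\mu^+,\mu^+)\in\CC(D)$ for a countably incomplete $D$ on $\cf\mu$. Since $\mu^+>(\cf\mu)^+$, we get $\mu^+\in X$.
\end{proof}

\begin{remark}
Three questions are left open. For singular $\kappa$, we do not know whether the pair in Theorem \ref{zfc} can be taken to be symmetric. All our models satisfy SCH, and we do not know whether the global bound $2^\kappa$ is compatible with its failure. Finally, when $X\ne X^*$, we have computed $\CC_{>2^\kappa}(D)$ exactly only for ultrafilters on $\omega$, under the hypotheses of Theorem \ref{main}$(c)$.
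\end{remark}

\end{document}
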